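\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\Go}{\mathring G}
\newcommand{\mc}{\mathcal}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title{\bf The density of states of Gaussian band matrices with a general profile in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disertori, Lohmann and Sodin proved a pointwise semicircle law, with error $O(W^{-2}+N^{-1})$, for one-dimensional band matrices with covariance $(1-W^2\Delta)^{-1}$ and size $N\ge CW\log W$.

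We prove such a law for Hermitian Gaussian band matrices with a general variance profile, in every dimension $d$ and every volume $N\ge W^d$. The error in the bulk is $O(W^{-2d}+N^{-1}e^{-cN/W^d})$. More precisely, the genus expansion of the density of states holds on the real axis to all orders. For $d=1$ it can be differentiated any number of times, uniformly in large volumes.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Band matrices} Let $\Lambda$ be a product of $d$ discrete intervals or cycles, each with at least $W$ points, and let $|x-y|$ be the $\ell^\infty$ distance. Put $N=|\Lambda|$ and $M=W^d$. We consider centred Hermitian Gaussian matrices on $\Lambda$ with $\E H_{xy}\overline{H_{x'y'}}=\delta_{xx'}\delta_{yy'}S_{xy}$. The profile $S$ is symmetric and, for a fixed $c_*\in(0,1]$,
\begin{equation}\label{profile}
\sum_yS_{xy}=1,\qquad \frac{c_*}{M}\one_{|x-y|\le c_*W}\le S_{xy}\le\frac{1}{c_*M}e^{-c_*|x-y|/W}.
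\end{equation}
Examples are the sharp cutoff $(2W+1)^{-d}\one_{|x-y|\le W}$ on a torus and, for $d=1$,
\begin{equation}\label{special}
S=(1-W^2\Delta)^{-1},
\end{equation}
where $\Delta$ is the Neumann or periodic Laplacian.

\paragraph{Density of states} With $G(z)=(z-H)^{-1}$, the averaged density of states is
\[\rho_N(E)=-\frac1{\pi N}\Im\,\E\Tr G(E+i0).\]
It converges weakly to the semicircle density $\rho_{sc}=-\pi^{-1}\Im m$ as $W\to\infty$ \cite{BMP}. Here $m=m(z)$ solves $m+m^{-1}=z$ and vanishes at infinity. We continue $m$ from the upper half-plane across $(-2,2)$.

Wick's formula writes $\E(H^{2k})_{xx}$ as a sum over rooted one-face maps $\mathfrak m$ with $k$ edges. The weight $\mathrm{wt}_x(\mathfrak m)$ is the sum of $\prod_{\text{edges }uv}S_{uv}$ over all labellings of the vertices by sites, with the root labelled $x$. Define, for large $z$,
\[m_{g,x}(z)=\sum_{\mathfrak m\text{ of genus }g}z^{-2k(\mathfrak m)-1}\mathrm{wt}_x(\mathfrak m).\]
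By Lemma~\ref{genus}, $m_{g,x}$ continues to $(-2,2)$ and is $O(M^{-2g})$ there, locally uniformly. Set
\[\rho_{N,g}(E)=-\frac1{\pi N}\Im\sum_xm_{g,x}(E),\qquad\text{so that }\rho_{N,0}=\rho_{sc}.\]
An asymptotic series of this kind is expected to hold on the real axis. See Sodin \cite{So}, who treats $\pm1$ entries at $\Im z\ge W^{-0.99}$.

\paragraph{Pointwise estimates} For a wide class of Gaussian profiles the bound $\rho_N\le C$ was proved in \cite{PSSS}. Supersymmetric methods give much more for special covariances: see \cite{CFGK} for the orbital model, and \cite{DPS,DL,SS} for $(1-W^2\Delta)^{-1}$ in dimensions $3$, $2$ and $1$. Our starting point is the following result.

\begin{thm*}[\cite{DLS}]
For the Neumann model \eqref{special}, $|E|<2$ and $N\ge C(E)W\log W$, one has $|\rho_N-\rho|\le C(E)/N$ and $|\rho-\rho_{sc}|\le C(E)W^{-2}$, where $\rho=\lim\rho_N$. Also $|\partial_E^j\rho_N|\le C(E)^jj!\,W^{j-1}$ for $j\ge1$.
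\end{thm*}

Recently Fan and Zou \cite{FZ} obtained a pointwise law for a real one-dimensional block model, using the local laws of \cite{YY,ER} and the localization bounds of \cite{Dr}. They announce extensions to other one-dimensional models. We know of no earlier pointwise law for general profiles in all dimensions and volumes.

\begin{thm}\label{thm1}
Fix $\kappa\in(0,1)$ and $q\ge0$. For $W$ large, every $\Lambda$, every profile \eqref{profile} and $|E|\le2-\kappa$,
\[\Big|\rho_N(E)-\sum_{g=0}^q\rho_{N,g}(E)\Big|\le C\Big(M^{-2q-2}+\frac1Ne^{-cN/M}\Big).\]
In particular, $|\rho_N(E)-\rho_{sc}(E)|\le C(W^{-2d}+N^{-1}e^{-cN/W^d})$.
\end{thm}

\begin{thm}\label{thm2}
Fix also $j\ge1$ and $b>1$. Suppose that $N\ge CM\log M$, and that either $d=1$ or $N\le M^b$. Then, for $|E|\le2-\kappa$,
\[\Big|\partial_E^j\Big(\rho_N-\sum_{g=0}^q\rho_{N,g}\Big)(E)\Big|\le CM^{-2q-2}.\]
In particular, $|\partial_E^j\rho_N|\le C$.
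\end{thm}

\begin{cor}\label{cor}
Let $S$ be a translation-invariant profile \eqref{profile} on $\mathbb Z^d$. The infinite-volume density of states satisfies $\rho=\sum_{g\le q}\rho_g+O(M^{-2q-2})$ almost everywhere on $[-2+\kappa,2-\kappa]$, where $\rho_g=-\pi^{-1}\Im m_{g,0}$. For $d=1$ this holds everywhere on that interval, with all derivatives. For the model \eqref{special},
\begin{equation}\label{explicit}
\rho(E)=\rho_{sc}(E)-\frac1{\pi W^2}\Im\frac{m^5(18-21m^2+7m^4)}{72(1-m^2)^4}+O(W^{-4}).
\end{equation}
\end{cor}

\begin{rem}
At $E=0$, \eqref{explicit} gives $\pi\rho(0)=1+\frac{23}{576}W^{-2}+O(W^{-4})$, so the order $M^{-2}$ is attained. The second error term is attained by GUE ($N=M$), whose density has oscillations of size $1/N$ \cite{GFF}.
\end{rem}

\begin{rem}
We do not treat the spectral edges, or real or non-Gaussian entries. For $d\ge2$ we do not prove that the infinite-volume density is differentiable.
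\end{rem}

\begin{rem}
Constants depend on $d,c_*,\kappa$ and on the fixed orders of the expansions, but never on $\Lambda$ or $W$. Put $\lambda=\log M$. We write $X\preceq Y$ for $|X|\le C\lambda^CY$. A quantity is \emph{negligible} if it is $O(M^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} if its complement has negligible probability.
\end{rem}

\paragraph{Plan of the paper} We work in a cube of side $W\lambda^8$ with an arbitrary boundary condition. With a small imaginary part (damping) added to the energy, the loop equations determine $\E G$ to all orders. The task is to remove the damping, and we do this one block at a time. The average over the GUE component of a block is the sum of an analytic function and an oscillating term. A complex translation of the diagonal entries around the block makes the second term exponentially small.

Section~\ref{s:alg} collects the algebra, Section~\ref{s:cube} the estimates in the cube, and Section~\ref{s:proof} the proofs of the theorems. A saddle point lemma is deferred to Section~\ref{s:contour}.

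Several tools are borrowed. GUE components of blocks were used in \cite{PSSS,BEYY}, and Gaussian diagonal entries were used for regularity in \cite{CFS,FZ}. Lemma~\ref{IJ} is a form of the Br\'ezin--Hikami formula \cite{BH}, and its analysis follows \cite{Jo,Bi}. Identity \eqref{Teq} is the $T$-equation of \cite{EKYY}. Lemma~\ref{apriori} adapts an argument of \cite{ESY}, and the reduction of maps in Lemma~\ref{genus} is standard \cite{CMS,So}.

\section{Gaussian algebra for the density of states}\label{s:alg}

\subsection{Blocks and the genus expansion}

Partition $\Lambda$ into boxes, called blocks, with sides between $c_*W/4$ and $c_*W/2$. Let $P_B$ be the projection onto a block $B$, and $n=|B|\asymp M$. There is a constant $\tau\in(0,1/2)$ such that $S\ge2\tau/n$ on $B\times B$ for every block. For a given $B$ we can thus write
\begin{equation}\label{split}
H=A+V,
\end{equation}
where $V$ is a GUE matrix on $B$ with entries of variance $\tau/n$, and $A$ is independent of $V$. The matrix $A$ still has such a component in every block.

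Let $\mc D=\{|\Re z|<2-\kappa/2,\ \Im z>-c_0\}$, with $c_0$ small.

\begin{lemma}\label{theta}
Let $S'$ be the profile of $H$ or $A$, restricted to a union of blocks. For $z\in\mc D$ the matrix $\Theta=m^2S'(1-m^2S')^{-1}$ satisfies $|\Theta_{xy}|\le CM^{-1}e^{-c|x-y|/W}$.
\end{lemma}
\begin{proof}
We have $\langle f,(1+S')f\rangle\ge\frac12\sum S'_{xy}|f_x+f_y|^2\ge\tau\|f\|^2$, so the spectrum of $S'$ lies in $[-1+\tau,1]$. For $z\in\mc D$ with $\Im z\ge0$, the point $m^2$ lies in the closed unit disc and away from $1$. Hence $\|(1-m^2S')^{-1}\|\le C$ on $\mc D$ if $c_0$ is small. This bound survives conjugation by $e^{\epsilon|\cdot-y|/W}$, which changes $S'$ by $O(\epsilon)$ in norm. The rows of $S'$ have exponentially weighted $\ell^2$ norm $O(M^{-1/2})$. Now apply Cauchy--Schwarz to $\Theta=m^2S'+m^4S'(1-m^2S')^{-1}S'$.
\end{proof}

\begin{lemma}\label{genus}
The function $m_{g,x}$ is analytic and $O(M^{-2g})$ in $\mc D$. With $S'=S$,
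\begin{equation}\label{g1}
\sum_xm_{1,x}=-\partial_z\Big(\frac16\sum_{x,y}(\Theta_{xy})^3+\frac14\sum_x(\Theta_{xx})^2\Big).
\end{equation}
On $\mc U=\{|z-5i|<1\}$ one has $\E G_{xx}=\sum_{g\le q}m_{g,x}+O(M^{-2q-2})$ for every $q$.
\end{lemma}
\begin{proof}
Repeatedly delete the leaves of a map, other than the root vertex. Since $S\one=\one$, summing over the deleted trees replaces each factor $z^{-1}$ by $m$. Next erase the non-root vertices of degree two. Summing over the erased paths replaces $m^2S$ by $\Theta$. What remains is one of finitely many maps of genus $g$, and $m_{g,x}/m$ is the sum of their weights with $\Theta$ on the edges. A spanning tree omits $2g$ edges, so Lemma~\ref{theta} gives the first claim.

In genus one the shapes are the theta graph and the figure eight. Up to symmetry each has one corner and one edge side. The root lies at one of these, or is joined to it by an extra edge, which contributes $m^2/(1-m^2)$ after summation over $x$. Therefore
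\[\sum_xm_{1,x}=\frac m{1-m^2}\Big(\sum_{x,y}(\Theta_{xy})^2(\Theta+\Theta^2)_{xy}+\sum_x\Theta_{xx}(\Theta+\Theta^2)_{xx}\Big).\]
This is \eqref{g1}, because $\partial_z\Theta=-2m(1-m^2)^{-1}(\Theta+\Theta^2)$.

A map of genus $g$ with $k$ edges is a plane tree with $2g$ added edges. So there are at most $4^k(2k)^{4g+1}$ rooted ones for $k\ge1$, each of weight at most $(C/M)^{2g}$. Insert this in $G=\sum_{j<2l}z^{-j-1}H^j+z^{-2l}H^lGH^l$ with $l=\lceil\lambda^2\rceil$. On $\mc U$ the remainder and the tails of the series $m_{g,x}$ are negligible. The genera $g>q$ contribute at most $C\sum_k4^{-k}(2k)^{4q+5}M^{-2q-2}$.
\end{proof}

\subsection{Some Gaussian identities}

We allow a site-dependent energy $\bz=(z_x)$ and identify vectors with diagonal matrices. For a matrix, $\Im Y=(Y-Y^*)/2i$.

\begin{lemma}\label{shift}
Let $\xi_x$ be independent centred Gaussians with variances $\sigma_x\ge c/M$. Let $\Phi(\bz)$ be a polynomial in the entries of $(\bz-Y-\xi)^{-1}$, where $\Im Y\le0$. If $\Im\bz,\Im\bz'>0$ and $\delta=\bz'-\bz$, then
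\[\E\Phi(\bz)=\E\big[\Omega\,\Phi(\bz')\big],\qquad\Omega=\prod_x\exp\Big(\frac{\delta_x\xi_x}{\sigma_x}-\frac{\delta_x^2}{2\sigma_x}\Big),\qquad\|\Omega\|_{L^2}\le e^{CM\|\delta\|_2^2}.\]
The right-hand side extends $\E\Phi$ to an entire function of $\bz$.
\end{lemma}
\begin{proof}
Translate the contour of each $\xi_x$, and note that $\E|\Omega|^2=\exp\sum|\delta_x|^2/\sigma_x$.
\end{proof}

We also use Gaussian integration by parts, with $\partial G_{uv}/\partial H_{ax}=G_{ua}G_{xv}$. If the profile depends on a parameter $t$, it gives
\begin{equation}\label{interp}
\partial_t\E G_{oo}=\sum_{x,y}(\partial_tS_{xy})\,\E\,G_{ox}G_{yy}G_{xo}.
\end{equation}
Next let $R=(\bz-\Sigma-X)^{-1}$, where $X$ is Gaussian with profile $S'$ and $\Sigma$ is deterministic. Let $T=RPR^*$ with $P$ a coordinate projection. If row $x$ of $\Sigma$ vanishes, then
\begin{equation}\label{Teq}
\E\Big(z_x-\sum_aS'_{xa}R_{aa}\Big)T_{xx}=\E\,\overline{R_{xx}}\Big(P_{xx}+\sum_aS'_{xa}T_{aa}\Big).
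\end{equation}

\subsection{The average over one block}

Let $Y$ be an $n\times n$ matrix with $\Im Y<0$, eigenvalues $y_j$ and characteristic polynomial $p(\omega)=\det(\omega-Y)$. With $\xi,\xi'$ independent $N(0,\tau/n)$ variables, set
\[I(z)=\E\,p(z+i\xi'),\qquad J(z)=\E\,\frac1{p(z+\xi)}.\]

\begin{lemma}\label{IJ}
For $\Im z\ge0$, $\ \partial_z\E\Tr(z-Y-V)^{-1}=\frac n\tau\big(1-I(z)J(z)\big)$.
\end{lemma}
\begin{proof}
Let $\Phi=\det(z'-X)/\det(z-X)$, and let $G,G'$ be the resolvents of $X$ at $z,z'$. For $\Delta_X=\sum\partial_{X_{ab}}\partial_{X_{ba}}$,
\begin{align*}
\Delta_X\Phi&=\Phi\big[\Tr(G-G')^2+(\Tr G)^2-(\Tr G')^2\big]\\
&=(\partial_z^2-\partial_{z'}^2)\Phi+\frac2{z'-z}(\partial_z+\partial_{z'})\Phi .
\end{align*}
Hence $\Psi=(\Phi-1)/(z'-z)$, which is a polynomial in $z'$, satisfies $\Delta_X\Psi=(\partial_z^2-\partial_{z'}^2)\Psi$. Gaussian interpolation gives $\E\Psi(Y+V;z,z')=\E\Psi(Y;z+\xi,z'+i\xi')$. At $z'=z$ the left-hand side is $\E\Tr(z-Y-V)^{-1}$. Differentiate along the diagonal $z'=z$ and integrate by parts in $\xi,\xi'$. The result is $\frac n\tau\E(\xi-i\xi')\Psi=\frac n\tau(1-\E\Phi)$, and here $\E\Phi=IJ$.
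\end{proof}

Fix $|E|\le2-\kappa$ and put
\[\omega_0=E-\tau m(E),\quad v_0=\Im\omega_0\ge c,\quad s=\frac{p'}{np},\quad\mc A=\sum_j\frac{|\Im y_j|}{|\omega_0-y_j|^2}.\]

\begin{lemma}\label{saddle}
There are $c,C>0$, depending only on $\tau,\kappa$, with the following property. If $|s(\omega_0)-m(E)|\le c$, then $IJ=\alpha+\beta$, where $\alpha$ is analytic and bounded by $C$ in $|z-E|<c$, and
\[|\beta(E+i\eta)|\le Ce^{-c\mc A-cn\eta}+Ce^{-cn},\qquad0\le\eta<c.\]
\end{lemma}

The proof is given in Section~\ref{s:contour}.

\section{Analysis of the resolvent in a cube}\label{s:cube}

\subsection{Reduction to a cube}\label{s:red}

Fix a block $B_0$. Let $Q_j$ be the union of the blocks within distance $\lambda^jW$ of $B_0$, and let $Q=Q_8$. These sets may equal $\Lambda$.

For every pair with $x\in Q$ and $|x-y|>\lambda^2W$, set $S_{xy}=S_{yx}$ to zero and add the removed mass to $S_{xx}$ and $S_{yy}$. The total change of $S$ is negligible. Lemma~\ref{shift} with $\delta=iM^{-1/2}\one_{\{o,x,y\}}$ bounds each expectation in \eqref{interp} by $CM^{3/2}$. So the change of $\E G_{oo}(z)$ is negligible, uniformly in $\Im z>0$. Until the end of Section~\ref{s:pf1}, $S$ denotes the modified profile, except in the definition of $m_{g,x}$.

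A \emph{boundary term} for $Q_j$ is a matrix $\Sigma$ on $Q_j$ with $\Im\Sigma\le0$, supported on the sites within $\lambda^2W$ of $\Lambda\setminus Q_j$. Condition on the entries of $H$ outside $Q_j\times Q_j$. By Schur's formula, the restriction of $G$ to $Q_j$ is $(z-\Sigma-H|_{Q_j})^{-1}$ for some boundary term $\Sigma$. As $z\to E+i0$, $\Sigma$ almost surely has a Hermitian limit.

For a deterministic boundary term for $Q$, put
\begin{equation}\label{deff}
f(\bz)=\frac1{|B_0|}\E\Tr P_{B_0}(\bz-\Sigma-H|_Q)^{-1}.
\end{equation}
By Lemma~\ref{shift}, $f$ is entire in $\bz$. For fixed $W$ it is continuous in $(\bz,\Sigma)$, and bounded for $\Im\bz\ge0$. By dominated convergence, it is enough to estimate $f(E)$ uniformly over Hermitian $\Sigma$.

\subsection{Mesoscopic damping}

Throughout, $r=M^{-1/40}$. We consider energies
\begin{equation}\label{meso}
\bz=z+\zeta,\qquad z\in\mc D,\quad\Im z\ge0,\quad\|\zeta\|_\infty\le Cr,\quad\Im\bz\ge r^2.
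\end{equation}

\begin{lemma}\label{local}
Let $\Sigma$ be a boundary term for $Q_j$, where $j\in\{5,8\}$, and assume \eqref{meso}. Let $m=m(z)$, and let $R$ be $(\bz-\Sigma-H)^{-1}$ or $(\bz-\tau mP_B-\Sigma-A)^{-1}$, with all matrices restricted to $Q_j$. Then for $x,y\in Q_{j-1}$, $R_{xy}-m\delta_{xy}$ is $O(r)$ in every $L^l$, $l<\infty$, and with overwhelming probability.
\end{lemma}
\begin{proof}
Since $\|R\|\le r^{-2}$, each entry of $R$ is a Lipschitz function of standard Gaussian variables with constant $CM^{-1/2}r^{-4}=CM^{-0.4}$. By Gaussian concentration it suffices to treat expectations. Rotating the phase at $x$ shows that $\E R_{xy}=0$ for $y\ne x$.

Let $u_x=\E R_{xx}-m$, and let $S'$ be the profile of $H$ or $A$. Outside the boundary layer, integration by parts and concentration give
\[u_x=m(m+u_x)\big((S'u)_x-\zeta_x\big)+O(M^{-0.8}).\]
Call the distance to $\Lambda\setminus Q_j$ the depth. Invert $1-m^2S'$ by Lemma~\ref{theta}, using $|u|\le Cr^{-2}$ at small depth. For $\delta\le1$ and $\ell\ge0$ we get
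\begin{equation}\label{improve}
|u|\le\delta\text{ at depth}>\ell\quad\Longrightarrow\quad|u|\le C(\delta^2+r)\text{ at depth}>\ell+2\lambda^2W.
\end{equation}

Now replace $(\bz,z)$ by $(\bz+it,z+it)$, $t\ge0$, and fix a small $\epsilon>0$. For $t$ a large constant, $|u|\le\epsilon$ everywhere. As functions of the shift, $\E R_{xx}$ and $m$ map the upper half-plane to the lower one. By the Schwarz--Pick lemma, $|\partial_tu_x|\le C/t$ as long as $|u_x|\le1$. So reducing $t$ by a factor $1-c\epsilon$ raises the bound $\epsilon$ to at most $2\epsilon$, and \eqref{improve} restores it at a larger depth.

After $O(\lambda)$ steps we reach $t=r^5$. We pass to $t=0$ using $|\partial_tu|\le Cr^{-4}$. A further $O(\lambda)$ applications of \eqref{improve} give $|u|\le Cr$. The total depth used is $O(\lambda^3W)$.
\end{proof}

\begin{prop}\label{approx}
For every $D$ there is a function $\tilde f(z,\zeta)$, analytic and bounded by $C_D$ on $\mc D\times\{\|\zeta\|_\infty<c_D\}$, with the following property. For every boundary term $\Sigma$ for $Q_5$ and every $\bz$ as in \eqref{meso}, the matrix $G=(\bz-\Sigma-H|_{Q_5})^{-1}$ satisfies
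\[\frac1{|B_0|}\E\Tr P_{B_0}G=\tilde f(z,\zeta)+O(M^{-D}).\]
\end{prop}
\begin{proof}
Fix $K$ with $r^{K+1}\le M^{-D}$, and let $\Go=G-m$. For $\bi=(x_1,y_1,\dots,x_l,y_l)$ with $1\le l\le K$, put $\mathsf a(\bi)=\E\prod_j\Go_{x_jy_j}$. Write $x=x_1$, $y=y_1$, and let $\Pi_J$ be the product of the factors with index not in $J$. If $x$ is outside the boundary layer, integration by parts gives
\begin{align*}
\mathsf a(\bi)={}&m\sum_aS_{xa}\,\E\Big[\Go_{aa}G_{xy}\Pi_{\{1\}}+\sum_{j\ge2}G_{ay}G_{x_ja}G_{xy_j}\Pi_{\{1,j\}}\Big]\\
&-m\zeta_x\E\,G_{xy}\Pi_{\{1\}}.
\end{align*}
Substitute $G=\Go+m$. Four kinds of terms appear.
\begin{enumerate}
\item The terms $m^2\sum_{j=1}^l\mc L_j\mathsf a$. Here $\mc L_j\mathsf a(\bi)=\one_{y_j=x_1}\sum_aS_{x_1a}\mathsf a(\bi^{j,a})$, and $\bi^{j,a}$ has both $x_1$ and $y_j$ replaced by $a$.
\item Averages over $a$ of moments of degree $l+1$.
\item Terms of degree $l-2$, $l-1$ or $l$ in which a Kronecker delta fixes $a$. Their coefficients are $O(M^{-1})$.
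\item Terms of degree $l-1$ or $l$ with a factor $\zeta_x$.
\end{enumerate}
We obtain a linear system $\mathsf a=(m^2\sum_j\mc L_j+\mc V)\mathsf a+\mathsf b+\mathsf e$. Here $\mathsf b$ collects the terms of degree zero. The vector $\mathsf e$ collects the terms of degree $K+1$, and the defect in the equation when $x_1$ lies in the boundary layer. The operator $\mc V$ and the vector $\mathsf b$ are polynomial in $m,\zeta$ and do not depend on $\Sigma$.

Let $\varrho(\bi)$ be the largest distance from an index in $\bi$ to $B_0$. For small $\gamma,\epsilon>0$ use the norm
\[\|\mathsf a\|=\max_\bi\gamma^{-l}e^{-\epsilon\varrho(\bi)/W}|\mathsf a(\bi)|.\]
Then $\|\mc V\|\le C_K(\gamma+M^{-1}\gamma^{-2}+\|\zeta\|_\infty\gamma^{-1})$.

Define $\Theta_j$ like $\mc L_j$, with $\Theta$ in place of $S$. It is bounded by Lemma~\ref{theta}, and $(1-m^2\mc L_j)\Theta_j=m^2\mc L_j$. For $j\ne j'$ we have $\|\mc L_j\Theta_{j'}\|\le C/M$, since only $a=y_{j'}$ contributes to the sum in $\mc L_j$. Therefore
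\[\Big(1-m^2\sum_j\mc L_j\Big)\Big(1+\sum_j\Theta_j\Big)=1+O(M^{-1}).\]
Choose $\gamma=\gamma(K)$ small. For $z\in\mc D$ and $\|\zeta\|_\infty<\gamma^2$, the operator $1-m^2\sum\mc L_j-\mc V$ then has a bounded analytic inverse. Let $\tilde{\mathsf a}$ be the solution with $\mathsf e=0$, and let $\tilde f$ be the average of $\tilde{\mathsf a}(x,x)$ over $B_0$, plus $m$.

It remains to bound $\mathsf e$. If all indices lie in $Q_3$, Lemma~\ref{local} gives $|\mathsf e(\bi)|\le Cr^{K+1}$. Otherwise $\mathsf e(\bi)$ is at most a power of $M$, and the weight is at most $e^{-\epsilon\lambda^3}$. Hence $\|\mathsf a-\tilde{\mathsf a}\|\le Cr^{K+1}$.
\end{proof}

\subsection{Microscopic damping}

We now show that a damping of order $1/M$, spread over $L$ blocks, produces $\mc A\ge cL$ in Lemma~\ref{saddle}. Two auxiliary bounds are needed.

\begin{lemma}\label{apriori}
If $X$ is $n\times n$ and $\Im X\ge\eta>0$, then with overwhelming probability $-\Im\Tr(X-V)^{-1}\le Cn+\lambda^2/\eta$.
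\end{lemma}
\begin{proof}
Let $\mc G=(X-V)^{-1}$, let $\mc G^{(x)}$ be the inverse of the minor without $x$, and put $Z_x=-\Im\mc G^{(x)}$, so that $0<Z_x\le1/\eta$. Let $\Xi=-\Im\Tr\mc G$ and $\Xi_x=\Tr Z_x$. The two inverses differ by a matrix of rank one and norm at most $2/\eta$, so $|\Xi-\Xi_x|\le2/\eta$.

By Schur's formula, $\Im(1/\mc G_{xx})$ is a nonnegative quadratic polynomial in the column $h$ of $V$, with quadratic part $h^*Z_xh$. It is thus at least $\mc Q=(h-h_0)^*Z_x(h-h_0)$, with $h_0$ independent of $h$. Moreover
\[\E_he^{-n\eta\mc Q/\tau}\le\det(1+\eta Z_x)^{-1}\le e^{-\eta\Xi_x/2}.\]
So $\mc Q\ge\tau\Xi_x/4n$, except with conditional probability $e^{-\eta\Xi_x/4}$. With overwhelming probability, $\Xi\ge\lambda^2/\eta$ therefore implies $|\mc G_{xx}|\le8n/\tau\Xi$ for all $x$. Summing over $x$ gives $\Xi^2\le8n^2/\tau$.
\end{proof}

Fix a constant $L_0$ and put $L=\min(N/M,L_0\lambda)$.

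\begin{lemma}\label{weight}
For each block $B\subset Q_5$ there is $\ell\le\lceil L\rceil^4$ such that $w=S^\ell\one_B+M|Q|^{-1}\one_Q$ satisfies $\|w\|_2^2\le CM/L$. The constant does not depend on $L_0$.
\end{lemma}
\begin{proof}
Let $\phi_j=S^j\one_B$. Since $1+S\ge\tau$, we have $\|\phi_j\|_2^2-\|\phi_{j+1}\|_2^2\ge\tau\langle\phi_j,(1-S)\phi_j\rangle$. So for some $\ell\le\lceil L\rceil^4$ the function $\phi=\phi_\ell$ has $\frac12\sum S_{xy}(\phi_x-\phi_y)^2\le CML^{-4}$. By \eqref{profile}, its averages over adjacent blocks differ by $O(L^{-2})$, and its squared $\ell^2$ distance from its block averages is $O(ML^{-4})$.

Every block lies in a connected set of $\lceil L\rceil$ blocks, and $\|\phi\|_1=n$. Hence every block average is $O(1/L)$, and $\|\phi\|_2^2\le CM/L$. Finally, $|Q|\ge LM$.
\end{proof}

Note that $c\lambda^{-8d}\le w\le2$ on $Q$. The functions $\phi_j$, $j\le\ell$, are supported within $C\lambda^6W$ of $B$, well inside $Q_7$.

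Let $\Sigma$ be a \emph{Hermitian} boundary term for $Q$, let $m=m(E)$, and let $0\le\bet\le Cr$ be a vector on $Q$. For $\theta>0$ put $\Gamma_\theta=\bet+\theta w$ and
\[R_\theta=(E+i\Gamma_\theta-\tau mP_B-\Sigma-A)^{-1}.\]
Define a matrix $Y$ on $B$ by $P_BR_\theta P_B=(\omega_0-Y)^{-1}$. Then $\Im Y\le-\theta\min w$.

\begin{prop}\label{absorb}
Let $c/M\le\theta\le r$. With overwhelming probability, $|s(\omega_0)-m|\preceq r$ and $\mc A\ge\theta n$.
\end{prop}
\begin{proof}
Since $\Sigma$ is Hermitian,
\begin{equation}\label{ward}
-\Im R_\theta=R_\theta^*(v_0P_B+\Gamma_\theta)R_\theta=R_\theta(v_0P_B+\Gamma_\theta)R_\theta^*.
\end{equation}
Apply Lemma~\ref{apriori} to the GUE component of $A$ in each block of $Q$. This gives $-\Im\Tr R_\theta\preceq M$. Hence, with overwhelming probability and in expectation,
\begin{equation}\label{HS}
\|R_\theta P_B\|_\HS^2+\|P_BR_\theta\|_\HS^2\preceq M.
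\end{equation}
By the resolvent identity, $|\Tr P_B(R_\theta-R_r)|\le2r\|P_BR_\theta\|_\HS\|R_rP_B\|_\HS\preceq rM$. Lemma~\ref{local} applies to $R_r$, and $s(\omega_0)=n^{-1}\Tr P_BR_\theta$. This proves the first claim.

\emph{Absorption at $\theta=r$.} Let $T=R_rP_BR_r^*$ and $t_x=\E T_{xx}$, and let $\bar t$ be the average of $t$ over $B$. By \eqref{ward}, $v_0T_{xx}\le|(R_r)_{xx}|$, so $T_{xx}$ is bounded in $L^2$ for $x\in Q_7$. Insert Lemma~\ref{local} in \eqref{Teq} and use $E-m=\bar m$, $|m|=1$. On the supports of the $\phi_j$ we obtain
\[(1-S)t=(1-\tau\bar t)\one_B+O(r).\]
The trace of \eqref{ward} over $B$ gives
\[v_0/\tau+O(r)=v_0\bar t+n^{-1}\sum_x(\Gamma_r)_xt_x.\]
The last term is $\preceq r$ by \eqref{HS}. So $|1-\tau\bar t|\preceq r$, and $|(1-S)t|\preceq r$ on those supports. Therefore
\[\langle w,t\rangle\ge\langle\phi_\ell,t\rangle=n\bar t-\sum_{j<\ell}\langle\phi_j,(1-S)t\rangle=\frac n\tau(1+o(1)).\]
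Each $T_{xx}$ has Lipschitz constant $CM^{-1/2}r^{-6}=CM^{-0.35}$, and $\|w\|_1\le2M$. Hence $\|w^{1/2}R_rP_B\|_\HS^2\ge n$ with overwhelming probability.

\emph{Monotonicity.} If $\psi=R_\theta\psi_0$, then
\[\partial_\theta\langle\psi,w\psi\rangle=2\langle w\psi,(\Im R_\theta)w\psi\rangle\le0.\]
So $\|w^{1/2}R_\theta P_B\|_\HS^2\ge n$ for all $\theta\le r$.

\emph{Conclusion.} The matrix $U=1-2iv_0(\omega_0-Y)^{-1}$ has eigenvalues $(\bar\omega_0-y_j)/(\omega_0-y_j)$. The sum of their squared moduli equals $n-4v_0\mc A$ and is at most $\Tr U^*U$. By \eqref{ward}, $1-U^*U=4v_0P_BR_\theta^*\Gamma_\theta R_\theta P_B$. Thus $\mc A\ge\theta\|w^{1/2}R_\theta P_B\|_\HS^2\ge\theta n$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s:proof}

\subsection{Removing the damping from one block}

Fix $k\ge1$. Let $\mc E\varphi$ be the value at $0$ of the polynomial of degree $k$ that interpolates $\varphi$ at the nodes $r^2,r,2r,\dots,kr$. Lagrange's formula shows that the coefficient of $\varphi(r^2)$ is $1+O(r)$ and that the others are $O(r)$. Thus
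\begin{equation}\label{lagrange}
\|\mc E\|\le1+Cr,\qquad|\varphi(0)-\mc E\varphi|\le Cr^{k+1}\sup_{[0,kr]}|\varphi^{(k+1)}|.
\end{equation}

\begin{prop}\label{remove}
Let $f$ be given by \eqref{deff} with $\Sigma$ Hermitian. Let $B\subset Q_5$ be a block, let $0\le\bet\le kr$, and put $\varphi(\eta)=f(E+i\bet+i\eta\one_B)$. Then
\[|\varphi(0)-\mc E\varphi|\le C\big(M^{-1}e^{-c_1L}+r^{k+1}Me^{C_1L}\big),\]
where $c_1,C_1$ depend only on $d,c_*,\kappa$.
\end{prop}
\begin{proof}
Let $\partial_B$ denote the derivative in the direction $\one_B$. The resolvent $G$ in \eqref{deff} satisfies $\partial_B\Tr P_{B_0}G=\partial_{B_0}\Tr P_BG$. Hence
\[\partial_B^2f=|B_0|^{-1}\partial_{B_0}\E\,\partial_B\Tr P_BG.\]
Apply Lemma~\ref{shift} to the diagonal of $A$, with $\delta=i\theta w$ and $\theta=\epsilon L/M$. With $\bz'$ held fixed, $\partial_{B_0}$ acts only on $\Omega$. The factor $\chi=|B_0|^{-1}\partial_{B_0}\Omega$ does not depend on $V$ or $\eta$. Cauchy's estimate on a circle of radius $1/M$ and Lemma~\ref{weight} give $\|\chi\|_{L^2}\le Ce^{C\epsilon^2L}$.

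After the shift, $P_BGP_B=(E+i\eta-Y-V)^{-1}$ with $Y$ as in Proposition~\ref{absorb}. By Lemma~\ref{IJ},
\[\varphi''(\eta)=-\frac n\tau\,\E\big[\chi\,(1-IJ)(E+i\eta)\big].\]
We always have $|1-IJ|\le(\theta\min w)^{-2}\preceq M^2$, and $\|\chi\|_{L^2}$ is at most a power of $M$. So the exceptional event of Proposition~\ref{absorb} contributes a negligible amount.

Off this event Lemma~\ref{saddle} applies, with $\mc A\ge c\epsilon L$. Choose $\epsilon$ so small that $C\epsilon^2-c\epsilon\le-c_1<0$ in the resulting exponent. We get $\varphi''=\varphi_a+\varphi_b$, where $\varphi_a$ is analytic and $O(Me^{C_1L})$ in a fixed disc, and
\[|\varphi_b(\eta)|\le CMe^{-c_1L-cM\eta}+\text{negligible},\qquad0\le\eta\le kr.\]
The function $\psi(\eta)=\int_\eta^{kr}(t-\eta)\varphi_b(t)\,dt$ is $O(M^{-1}e^{-c_1L})$, up to a negligible term. Since $(\varphi-\psi)''=\varphi_a$, the claim follows from \eqref{lagrange}.
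\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s:pf1}

Fix $D$, and let $\tilde f$ be given by Proposition~\ref{approx}. Choose $L_0$ with $c_1L_0\ge D$. Then choose $k$ with $r^{k+1}M^{1+C_1L_0}\le M^{-D-1}$.

Let $\mc E^\otimes$ be the product of the functionals $\mc E$ over all blocks of $Q_5$, acting on the damping in each block. The number of these blocks is $O(\min(N/M,\lambda^{5d}))$. By \eqref{lagrange}, every partial product has norm at most $2$. Replacing one block at a time and using Proposition~\ref{remove}, we get
\[|f(E)-\mc E^\otimes f|\le C\big(M^{-D}+N^{-1}e^{-cN/M}\big).\]
Indeed, if $L=N/M$, the first terms in that proposition sum to $CN^{-1}L^2e^{-c_1L}$. Otherwise they sum to $O(M^{-D})$.

At every node of $\mc E^\otimes$, the energy on $Q_5$ satisfies \eqref{meso} with $z=E$. Condition on the entries outside $Q_5\times Q_5$, with an infinitesimal damping on $Q\setminus Q_5$. Proposition~\ref{approx} gives $\mc E^\otimes f=\mc E^\otimes\tilde f+O(M^{-D})$. Since $\tilde f$ is analytic in $\zeta$, \eqref{lagrange} also gives $\mc E^\otimes\tilde f=\tilde f(E,0)+O(M^{-D})$. By Section~\ref{s:red},
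\begin{equation}\label{main}
\frac1{|B_0|}\E\Tr P_{B_0}G(E+i0)=\tilde f(E,0)+O\big(M^{-D}+N^{-1}e^{-cN/M}\big).
\end{equation}

It remains to identify $\tilde f$. Take $D=2q'+2$ and consider
\[\Phi(z)=\tilde f(z,0)-\frac1{|B_0|}\sum_{x\in B_0}\sum_{g\le q'}m_{g,x}(z).\]
This function is analytic and bounded in $\mc D$. It is $O(M^{-D})$ on $\mc U$, by Section~\ref{s:red}, Proposition~\ref{approx} and Lemma~\ref{genus}. The two-constants theorem gives $|\Phi|\le CM^{-\vartheta D}$ on $[-2+\kappa,2-\kappa]$. The exponent $\vartheta>0$ depends only on $\kappa$ and $c_0$, and not on $D$.

Choose $q'\ge q$ with $\vartheta D\ge2q+2$. The terms with $q<g\le q'$ are $O(M^{-2q-2})$ by Lemma~\ref{genus}. Averaging \eqref{main} over $B_0$ and taking imaginary parts completes the proof.\qed

\subsection{Proof of Theorem \ref{thm2}}

We first show that
\begin{equation}\label{crude}
\sup_E|\partial_E^{j+1}\rho_N(E)|\le CM^{b'},\qquad b'=b'(j,b).
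\end{equation}
Lemma~\ref{shift} gives $|\E G_{oo}(z)|\le C(NM)^{1/2}$ for $|\Im z|\le(NM)^{-1/2}$. If $N\le M^b$, Cauchy's estimate yields \eqref{crude}.

Now let $d=1$. Let $f_\ell(z)$ be $\E G_{oo}(z)$ for the restriction of $H$ to $\{|x-o|\le\ell W\}$. By Lemma~\ref{shift},
\[|f_\ell(z)|\le CW\sqrt\ell\,e^{CW^2\ell\sigma^2}\qquad\text{for }\Im z\ge-\sigma.\]
Let $\Im z=2$, and take any profile bounded by $S$. The imaginary part of \eqref{Teq} shows that $t_x=\E|G_{xo}|^2=\E|G_{ox}|^2$ satisfies $t\le\frac14(\one_{\{o\}}+St)$. Hence $t_x\le Ce^{-c|x-o|/W}$, and \eqref{interp} gives $|f_{\ell+1}-f_\ell|\le CWe^{-c\ell}$ on this line.

Take $\sigma=c'W^{-2}$ with $c'$ small. By the three-lines theorem, for $|\Im z|\le\sigma/2$,
\[|f_{\ell+1}-f_\ell|\le CW\sqrt\ell\,e^{-c\ell\sigma/5+CW^2\ell\sigma^2}\le CW\sqrt\ell\,e^{-c''\ell/W^2}.\]
Summing over $\ell$ gives $|\E G_{oo}|\le CW^4$ in this strip. This proves \eqref{crude} for all $N$.

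Let $\phi=\rho_N-\sum_{g\le q'}\rho_{N,g}$. If $N\ge CM\log M$ with $C$ large, Theorem~\ref{thm1} gives $\|\phi\|_\infty\le CM^{-2q'-2}$ on $[-2+\kappa,2-\kappa]$. On this interval the Landau--Kolmogorov inequality reads
\[\|\phi^{(j)}\|_\infty\le C\|\phi\|_\infty+C\|\phi\|_\infty^{1/(j+1)}\|\phi^{(j+1)}\|_\infty^{j/(j+1)}.\]
By \eqref{crude}, the right-hand side is $O(M^{-2q-2})$ for $q'$ large. The terms with $q<g\le q'$ are bounded by Lemma~\ref{genus} and Cauchy's estimate.\qed

\subsection{Proof of Corollary \ref{cor}}

The periodizations of $S$ on large tori satisfy \eqref{profile} with a smaller $c_*$. Their densities of states converge weakly to $\rho$, since the moments converge and are bounded by Gaussian moments. The functions $m_{g,x}$ converge for large $z$, and hence in $\mc D$ by Vitali's theorem. So the bounds of Theorems~\ref{thm1} and~\ref{thm2} pass to the limit.

For \eqref{special} we have $\Theta=m^2(\mu^2-W^2\Delta)^{-1}$, where $\mu=\sqrt{1-m^2}$ and $\Re\mu>0$. Thus $\Theta_{0y}=m^2e^{-\gamma|y|}/(2W^2\sinh\gamma)$, with $2W\sinh(\gamma/2)=\mu$. Locally uniformly in $\mc D$,
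\[\sum_y(\Theta_{0y})^3=\frac{m^6}{12W^2\mu^4}+O(W^{-4}),\qquad(\Theta_{00})^2=\frac{m^4}{4W^2\mu^2}+O(W^{-4}).\]
Inserting these in \eqref{g1} and using $m'=-m^2/(1-m^2)$ gives \eqref{explicit}.\qed

\section{Contour deformation}\label{s:contour}

We prove Lemma~\ref{saddle}. Write $\omega=u+iv$, and set
\[h(\omega;z)=\frac{(\omega-z)^2}{2\tau}+\frac1n\log p(\omega),\qquad F(\omega)=\omega+\tau s(\omega),\]
so that $\partial_\omega h=(F-z)/\tau$. Up to a factor of modulus $\sqrt{n/2\pi\tau}$, $I$ is the integral of $e^{nh}$ over a vertical line. Up to the same factor, $J$ is the integral of $e^{-nh}$ over a graph in a bounded horizontal strip of the upper half-plane.

\subsection{Choice of the contours}

For $v>0$, $s$ is the Stieltjes transform of a probability measure $\mu$ on $\mathbb R$, a mixture of Cauchy laws. Put $\nu(\omega)=\int|\omega-t|^{-2}d\mu(t)$. Then
\begin{equation}\label{Fprime}
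\begin{gathered}
\Im F=v(1-\tau\nu),\\
\Re F'=1-\tau\nu+2\tau v^2\int\frac{d\mu(t)}{|\omega-t|^4}\ge1-\tau\nu+2\tau v^2\nu^2.
\end{gathered}
\end{equation}
By assumption $F(\omega_0)$ is close to $E$, so $\tau\nu(\omega_0)$ is close to $1$ and $\Re F'(\omega_0)\ge c$. The derivatives of $F$ are bounded near $\omega_0$. Hence $F$ has an analytic inverse $\omega(z)$ on a fixed disc around $E$, with values near $\omega_0$. Put $\omega_*=u_*+iv_*=\omega(E)$, $U=\Re h(\cdot\,;E)$ and $U_*=U(\omega_*)$.

For fixed $u$, the function $\nu$ decreases from $\infty$ to $0$ as $v$ grows. So $\tau\nu=1$ at a unique height $v=b(u)\le\sqrt\tau$, and $b(u_*)=v_*$.

For $I$ we take the line $u=u_*$. Since $\partial_vU=-v(1-\tau\nu)/\tau$, this monotonicity and $\Re F'(\omega_*)\ge c$ give
\begin{equation}\label{vert}
U(u_*+iv)\le U_*-c(v-v_*)^2,\qquad v\ge0.
\end{equation}
The lower half of the line is controlled by
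\begin{equation}\label{reflect}
\Big|\frac{p(\bar\omega)}{p(\omega)}\Big|^2=\prod_j\Big(1-\frac{4v|\Im y_j|}{|\omega-y_j|^2}\Big)\le1,\qquad v>0.
\end{equation}

On Biane's curve $v=b(u)$ the function $F$ is real. By \eqref{Fprime}, $\Re F'\ge2b^2/\tau$ there, and also $|F'|\le2$. Along the curve,
\[|b'|=\frac{|\Im F'|}{\Re F'}\le\frac\tau{b^2},\qquad\frac{dU}{du}=\frac{F-E}\tau,\qquad\frac{dF}{du}=\frac{|F'|^2}{\Re F'}\ge\frac{2b^2}\tau.\]
So $U$ is convex in $u$ along the curve, with a nondegenerate minimum at $u_*$.

For $J$ we take the Lipschitz graph $v=\max(b(u),\epsilon)$. It agrees with Biane's curve in a fixed neighbourhood of $\omega_*$. Elsewhere, raising the curve lowers $U$ by at most $\epsilon^2/2\tau$, because $\partial_vU\ge-v/\tau$. For a small constant $\epsilon$ we therefore have, on this graph,
\begin{equation}\label{horiz}
U-U_*\ge c\min\big(|\omega-\omega_*|^2,|\omega-\omega_*|\big).
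\end{equation}

\subsection{Proof of Lemma \ref{saddle}}

Fix a small $\epsilon_1>0$. Let $I_+$ and $J_+$ be the contributions of the arcs within $\epsilon_1$ of $\omega_*$. Let $I_-$ be the contribution to $I$ of the arc within $\epsilon_1$ of $\bar\omega_*$. Put $h_*(z)=\Re h(\omega(z);z)=U_*+O(|z-E|)$.

Replacing $E$ by $z$ changes $\Re h$ by $O(|z-E|(1+|\omega|))$. So if $|z-E|$ is small in terms of $\epsilon_1$, then \eqref{vert}--\eqref{horiz} give
\[|I-I_+-I_-|\le Ce^{nh_*-cn},\qquad|J-J_+|\le Ce^{-nh_*-cn}.\]

The arcs of $I_+$ and $J_+$ have directions $i$ and $1/F'(\omega_*)$, up to $O(\epsilon_1)$. Recall that $\partial_\omega^2h=F'/\tau$ and $\Re F'\ge c$ near $\omega_*$. Translate both arcs by $\omega(z)-\omega_*$, and reconnect their endpoints by short segments. By Taylor's formula, $\Re h-h_*$ is at most $-c|\omega-\omega(z)|^2$ on the first new contour, and at least $c|\omega-\omega(z)|^2$ on the second. Hence
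\[|I_+|\le Ce^{nh_*},\qquad|J_+|\le Ce^{-nh_*}.\]
So $\alpha=I_+J_+$ is analytic and bounded in a fixed disc around $E$.

Finally let $z=E+i\eta$ with $\eta\ge0$ small. On the original arc of $I_+$ we have $|\omega-y_j|\le C|\omega_0-y_j|$. By \eqref{reflect},
\[|e^{nh(\bar\omega;z)}|=|e^{nh(\omega;z)}|\,e^{-2nv\eta/\tau}\Big|\frac{p(\bar\omega)}{p(\omega)}\Big|\le|e^{nh(\omega;z)}|\,e^{-cn\eta-c\mc A}.\]
On the same arc, $\Re h-h_*\le-c|\omega-\omega_*|^2+C\eta^2$. Therefore $|I_-|\le Ce^{nh_*-cn\eta-c\mc A}$. Together with the preceding estimates, this gives the stated bound on $\beta=IJ-\alpha$.\qed

\end{document}
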